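# A geometric characterization of the Quillen property and of hereditary subnormality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I\subset\mathbb C[z,\bar z]$ be a conjugation-invariant ideal with real zero set $V\subset\mathbb C^n$. Putinar and Scheiderer proved a chain of implications from the Quillen property of $I$, through subnormality of the operator tuples annihilated by $I$, to a geometric condition. The converse implications fail. We give necessary and sufficient geometric conditions for the subnormality property of every ideal, and for the Quillen property of every ideal with compact $V$. No smoothness or reducedness is assumed. As an application, we show that for a compact connected strictly pseudoconvex algebraic hypersurface with no real points at infinity, the two-point Segre obstruction is the only obstruction to a rational embedding into a sphere.

## 1. Introduction

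### 1.1 Setting

Let $\mathcal A=\mathbb C[z,\bar z]$, where $z=(z_1,\dots,z_n)$. For $f\in\mathcal A$ we write $f(a,\bar b)$ for the polarized value, and $f(a)=f(a,\bar a)$. We call $f$ *real* if it is real-valued on $\mathbb C^n$. Its complex Hessian is the hermitian form
$$Hf(a)[v]=\sum_{j,k} f_{z_j\bar z_k}(a)\,v_j\bar v_k .$$
Let $\Sigma_h$ be the cone of finite sums $\sum|p_i|^2$ with $p_i\in\mathbb C[z]$.

Throughout, $I\subset\mathcal A$ is a conjugation-invariant ideal and $I_{\mathbb R}$ is its set of real elements. Put
$$Z=\{(a,b)\in\mathbb C^n\times\mathbb C^n: f(a,\bar b)=0\ \text{ for all } f\in I\},\qquad V=\{a:(a,a)\in Z\}.$$
The relation $Z$ is symmetric. The polynomial hull of a compact set $K\subset\mathbb C^n$ is denoted by $\widehat K$.

For a commuting tuple $T$ of bounded Hilbert space operators, the hereditary calculus $\psi_T$ is the linear map on $\mathcal A$ with $\psi_T(z^\alpha\bar z^\beta)=T^{*\beta}T^\alpha$. Following [PS3], we consider these properties of $I$.

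- **(A)** $c-|z|^2\in\Sigma_h+I_{\mathbb R}$ for some $c\in\mathbb R$.
- **(Q)** Every real polynomial that is strictly positive on $V$ lies in $\Sigma_h+I_{\mathbb R}$. This is the *Quillen property*.
- **(S)** Every commuting tuple $T$ with $\psi_T(I)=0$ is subnormal.
- **(Sf)** Every commuting tuple $T$ of matrices with $\psi_T(I)=0$ is normal.

### 1.2 Previous results

The sphere has (Q), by Quillen [Q] and Catlin–D'Angelo [CD1], and has (S), by Athavale [At1]. D'Angelo asked whether every strictly pseudoconvex algebraic boundary has (Q). Putinar and Scheiderer [PS1] gave a counterexample. The best general result is also theirs [PS1, PS3]:
$$\text{(A)}\iff\text{(Q) and $V$ compact},\qquad \text{(Q)}\Rightarrow\text{(S)}\Rightarrow\text{(Sf)}\iff\text{(G)}.\tag{1.1}$$
Condition (G) has two parts.

- There are no distinct $a,b\in V$ with $(a,b)\in Z$.
- There are no $a\in V$ and positive semidefinite matrix $U\ne0$ such that $U\nabla_zf(a)=\bar U\nabla_{\bar z}f(a)=0$ and $\operatorname{tr}(U\,Hf(a))=0$ for all $f\in I$.

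Neither one-sided implication in (1.1) can be reversed [PS2, PS3]. So only the finite-dimensional property (Sf) had been characterized geometrically. Further obstructions are in [DP], and special families are treated in [At2, Fr].

Property (A) says that a polynomial map $z\mapsto(z,p(z))$ sends the variety into a sphere. It is therefore tied to the problem of which strictly pseudoconvex hypersurfaces embed into spheres [HZ]. Most real-analytic ones do not embed into a finite-dimensional sphere [Fo], although embeddings into the sphere of $\ell^2$ exist [Le]. Huang and Xiao [HX], building on [HLX], found compact strictly pseudoconvex algebraic hypersurfaces that embed into no finite-dimensional sphere. On the positive side, the theorem of Catlin–D'Angelo [CD2] applies to circle bundles satisfying a global Cauchy–Schwarz inequality.

### 1.3 New results

For a compact set $K\subset V$ we introduce two conditions.

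- **(H1)** If $a,b\in\widehat K$ and $(a,b)\in Z$, then $a=b$.
- **(H2)** Some $\varphi\in I_{\mathbb R}$ has $H\varphi$ positive definite at every point of $\widehat K$.

**Theorem A.** *An ideal $I$ has (S) if and only if (H1) and (H2) hold for every compact $K\subset V$.*

If $V$ is compact, it is clearly enough to take $K=V$.

The third condition says that $Z$ has no real point at infinity in some compactification of $\mathbb C^n$.

- **(∞)** There is a polynomial map $G:\mathbb C^n\to\mathbb C^N$, with first $n$ components $z_1,\dots,z_n$, with the following property. If $\iota(z)=[1:G(z)]\in\mathbb P^N$, then the closure of $(\iota\times\iota)(Z)$ contains no point $(\xi,\xi)$ with $\xi$ on the hyperplane at infinity.

Condition (∞) forces $V$ to be compact.

**Theorem B.** *The following are equivalent.*

1. *$V$ is compact and $I$ has the Quillen property.*
2. *$I$ has (S) and (∞).*
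3. *$I$ has (∞), and (H1) and (H2) hold for $K=V$.*

The three conditions in item 3 are independent (Example 7.3).

For a principal ideal, (∞) can be read off from the generator. For real $f=\sum_\beta f_\beta(z)\bar z^\beta$, put $N_f(z)^2=\sum_\beta|f_\beta(z)|^2$.

**Proposition 1.1.** *For real $\rho$, the ideal $(\rho)$ has (∞) if and only if there is $c>0$ with*
$$|\rho(z)|>c\,N_\rho(z)^2\quad\text{for all large }|z|.\tag{1.2}$$

For example, (1.2) holds if $\rho$ has degree $d$ in $z$ and its part of bidegree $(d,d)$ vanishes only at the origin.

The next theorem determines exactly when the answer to D'Angelo's question is positive. A *rational embedding of $M$ into a sphere* is a rational map $F$ to some $\mathbb C^N$ that is a holomorphic injective immersion near $M$ and has $|F|=1$ on $M$.

**Theorem C.** *Let $n\ge2$. Let $\rho$ be a real polynomial such that $\Omega=\{\rho<0\}$ is nonempty and bounded, and $d\rho\neq0$ on $M=\{\rho=0\}$. Consider the condition*
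$$\rho(a,\bar b)\ne0\quad\text{for all distinct }a,b\in M.\tag{Seg}$$

*(a) The ideal $(\rho)$ has (S) if and only if $M$ is strictly pseudoconvex, $\overline\Omega$ is polynomially convex, and (Seg) holds. It has (Q) if and only if, in addition, (1.2) holds.*

*(b) Suppose that $M$ is connected, $\rho$ is irreducible, and (1.2) holds. Then $M$ has a rational embedding into a sphere if and only if $M$ is strictly pseudoconvex and (Seg) holds.*

The necessity of (Seg) is the known two-point obstruction; see [PS1] and compare [HX]. To our knowledge the equivalences in Theorems A, B and C are new. We obtain no degree bounds, and we characterize (Q) for noncompact $V$ only when $n=1$ (Corollary 7.2).

### 1.4 Sources of the methods

The necessity of (H2) combines a Hahn–Banach argument in the style of Harvey–Lawson [HL] with Dirichlet-type norms as in Richter [Ri]. The sufficiency proof uses Calabi's diastasis, peak sections built by Hörmander's method as in Tian [Ti], and Gaussian approximation with a contour shift in the spirit of Baouendi–Treves [BT]. For order units in the theory of sums of squares, see [BSS].

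## 2. Results used

**(T1)** A commuting tuple $T$ is subnormal if and only if $\psi_T(|g|^2)\ge0$ for all $g\in\mathcal A$ [PS3, Prop. 3.7].

**(T2)** The joint approximate point spectrum $\sigma_\pi(T)$ of a commuting tuple on a nonzero Hilbert space is nonempty and compact. It satisfies $\sigma_\pi(p(T))=p(\sigma_\pi(T))$ for $p\in\mathbb C[z]$. Hence the spectral radius of $p(T)$ equals $\max_{\sigma_\pi(T)}|p|$ [Mü].

**(T3)** Let $b_1,\dots,b_m$ lie in a commutative unital Banach algebra $B$. For each open neighbourhood $U\subset\mathbb C^m$ of their joint spectrum, there is a continuous unital homomorphism $\mathcal O(U)\to B$ sending the coordinates to the $b_j$. These homomorphisms are compatible with restriction [Bo, Ch. I, §4].

**(T4)** (Oka–Weil.) A function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on that set. Such a set has a neighbourhood basis of bounded open polynomial polyhedra $W$. Each such $W$ is pseudoconvex, and polynomials are dense in $\mathcal O(W)$ [Hö, §2.7].

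**(T5)** (Hörmander.) Let $W$ be bounded and pseudoconvex. Let $\Phi$ and $s$ be smooth near $\overline W$, with $H\Phi\ge c\,\mathrm{Id}$ and $c>0$. Let $h$ be the orthogonal projection of $s$ onto the holomorphic functions in $L^2(W,e^{-\Phi})$. Then [Hö, Lemma 4.4.1]
$$\int_W|s-h|^2e^{-\Phi}\le\frac2c\int_W|\bar\partial s|^2e^{-\Phi}.$$

**(T6)** (Quillen.) If $g(w,\bar w)$ is a real bihomogeneous polynomial that is positive for $w\ne0$, then $|w|^{2m}g$ is a sum of hermitian squares for some $m$ [Q].

## 3. Theorem A: necessity

Call a linear functional $L:\mathcal A\to\mathbb C$ *admissible* if $L(I)=0$ and there is a constant $c$ such that
$$L(|p|^2)\ge0,\qquad L(|z_jp|^2)\le c\,L(|p|^2)\qquad(p\in\mathbb C[z],\ 1\le j\le n).$$

**Lemma 3.1.** *If $I$ has (S), every admissible $L$ is integration against a positive measure with compact support in $V$.*

*Proof.* Give $\mathbb C[z]$ the semi-inner product $\langle p,q\rangle=L(p\bar q)$ and form the associated Hilbert space. Multiplication by the $z_j$ defines a bounded commuting tuple $T$, and $\langle\psi_T(f)p,q\rangle=L(fp\bar q)$. Thus $\psi_T(I)=0$, so $T$ is subnormal.

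The spectral measure of a normal extension, evaluated at the vector $1$, is a compactly supported positive measure $\mu$ representing $L$. For $f\in I$ we have $\int|f|^2d\mu=0$. Hence $\operatorname{supp}\mu\subset V$. ∎

**Lemma 3.2.** *For every finite positive measure $\tau$ on $\widehat K$ there is a finite positive measure $\mu$ on $K$ with $\int|p|^2d\tau\le\int|p|^2d\mu$ for all $p\in\mathbb C[z]$.*

*Proof.* By Hahn–Banach, each $a\in\widehat K$ has a probability measure $\mu_a$ on $K$ with $p(a)=\int p\,d\mu_a$ for all $p$. Then $|p(a)|^2\le\int|p|^2d\mu_a$. This settles finitely supported $\tau$, with $\mu$ of the same mass. In general, approximate $\tau$ weak-* by finitely supported positive measures of the same mass, and take a weak-* cluster point of the corresponding measures $\mu$. ∎

Assume (S), and let $K\subset V$ be compact and nonempty.

**Proof of (H1).** Suppose that $a\ne b$ lie in $\widehat K$ and $(a,b)\in Z$. The functional
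$$\Lambda(f)=f(a,\bar b)+f(b,\bar a)$$
annihilates $I$. Take $\mu$ from Lemma 3.2 for $\tau=\delta_a+\delta_b$. Then
$$|\Lambda(|p|^2)|\le|p(a)|^2+|p(b)|^2\le\int|p|^2d\mu .$$
So $L=\Lambda+2\mu$ satisfies $\int|p|^2d\mu\le L(|p|^2)\le3\int|p|^2d\mu$, and $L$ is admissible. By Lemma 3.1, $\Lambda$ is integration against a compactly supported signed measure $\nu$ on $\mathbb C^n$.

Choose an affine $p\in\mathbb C[z]$ with $p(a)=i$ and $p(b)=-i$, and let $\ell=\operatorname{Re}p$. Then $\ell(a,\bar b)=i$ and $\ell(b,\bar a)=-i$. For small $\varepsilon>0$ we have $|1-\varepsilon\ell^2|\le1$ on $\operatorname{supp}\nu$. However,
$$\Lambda\big((1-\varepsilon\ell^2)^k\big)=2(1+\varepsilon)^k\to\infty .$$
This is a contradiction.

**Proof of (H2).** Let $\mathcal C$ be the real Banach space of continuous functions from $\widehat K$ to hermitian forms on $\mathbb C^n$. Suppose that (H2) fails. Then the subspace $\{H\varphi:\varphi\in I_{\mathbb R}\}$ misses the open convex cone of everywhere positive definite functions. By Hahn–Banach, some continuous functional $\omega$ on $\mathcal C$ vanishes on the subspace and is positive on the cone.

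Put $\Lambda(f)=\omega(Hf)$ for real $f$, and extend complex-linearly. Then
$$\Lambda(I)=0,\qquad\Lambda(1)=0,\qquad\Lambda(|z|^2)=\omega(\mathrm{Id})>0 .$$
Define a positive measure $\tau$ on $\widehat K$ by $\int h\,d\tau=\omega(h\,\mathrm{Id})$, and take $\mu$ from Lemma 3.2.

We have $H(|p|^2)[v]=|dp(v)|^2$. Hence $\Lambda(|p|^2)\ge0$, and
$$H(|z_jp|^2)\le2|z_j|^2H(|p|^2)+2|p|^2\,\mathrm{Id}.$$
With $R=\max_{\widehat K}|z|$, this gives
$$\Lambda(|z_jp|^2)\le2R^2\Lambda(|p|^2)+2\int|p|^2d\mu .$$
So $\Lambda+\varepsilon\mu$ is admissible for every $\varepsilon>0$.

By Lemma 3.1, letting $\varepsilon\to0$, we get $\Lambda(g^2)\ge0$ for all real $g$. Therefore
$$0\le\Lambda((g+t)^2)=\Lambda(g^2)+2t\Lambda(g)\quad\text{for all }t\in\mathbb R,$$
and so $\Lambda(g)=0$. For $g=|z|^2$ this is a contradiction. ∎

## 4. Theorem A: sufficiency

Assume (H1) and (H2) for all compact subsets of $V$. Let $T$ be a commuting tuple on a Hilbert space $\mathcal H\neq0$ with $\psi(I)=0$, where $\psi=\psi_T$. Fix $\xi\in\mathcal H$ and put $L(f)=\langle\psi(f)\xi,\xi\rangle$. By (T1), it suffices to prove
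$$L(g)\ge0\quad\text{for every real polynomial $g$ with $g\ge0$ on }\mathbb C^n.\tag{4.1}$$

We first use (H1) to extend $L$ to functions holomorphic near the real points. We then use (H2) to approximate $g$ there, modulo $I$, by integrals of hermitian squares.

Let $X=\mathbb C^n\times\mathbb C^n$ be the space of pairs $(z,w)$, with holomorphic coordinates $(z,\bar w)$. Through polarization, $\mathcal A$ is the ring of holomorphic polynomials on $X$. We also use the linear holomorphic coordinates
$$x=\Big(\frac{z+\bar w}2,\ \frac{z-\bar w}{2i}\Big)\in\mathbb C^{2n}.$$
In these coordinates the diagonal is $\mathbb R^{2n}$. We identify $a\in\mathbb C^n=\mathbb R^{2n}$ with $(a,a)\in X$.

### Step 1. Localization

Let $K=\sigma_\pi(T)$. If $\xi_k$ are unit vectors with $(T_j-a_j)\xi_k\to0$ for all $j$, then $\langle\psi(f)\xi_k,\xi_k\rangle\to f(a)$. Hence $K\subset V$. Put $E=\widehat K\cap V$.

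Let $Y$ be the norm closure of $\psi(\mathcal A)$ in $B(\mathcal H)$. For $p,q\in\mathbb C[z]$ we have $\psi(\bar qfp)=q(T)^*\psi(f)p(T)$. So each $f\in\mathcal A$ defines a bounded operator $m_f$ on $Y$ with $m_f\psi(h)=\psi(fh)$. The map $f\mapsto m_f$ is a unital homomorphism that vanishes on $I$, and
$$\|m_p\|\le\|p(T)\|,\qquad\|m_{\bar p}\|\le\|p(T)\|\qquad(p\in\mathbb C[z]).$$
Let $B$ be the norm closure of its image. This is a commutative unital Banach algebra.

A character of $B$ has the form $m_f\mapsto f(a,\bar b)$ with $(a,b)\in Z$. The bounds above, applied to $p^k$, give
$$|p(a)|,\ |p(b)|\le\|p(T)^k\|^{1/k}.$$
By (T2), the right side tends to $\max_K|p|$. Thus $a,b\in\widehat K$, and (H1) gives $a=b\in E$. So the joint spectrum of the coordinates of $X$ in $B$ lies in $E\subset X$.

For each open neighbourhood $U$ of $E$ in $X$, (T3) extends $f\mapsto m_f$ to a continuous homomorphism $F\mapsto m_F$ on $\mathcal O(U)$. We extend $L$ by
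$$L(F)=\langle m_F(\mathrm{id}_{\mathcal H})\,\xi,\xi\rangle .$$
This extension is continuous on each $\mathcal O(U)$ and compatible with restriction.

Take $\varphi$ from (H2). Since $m_\varphi=0$,
$$L(e^{-\lambda\varphi}F)=L(F)\qquad(\lambda\in\mathbb R).\tag{4.2}$$
Choose a bounded open polynomial polyhedron $W\supset\widehat K$ with $H\varphi$ positive definite on $\overline W$. For $h\in\mathcal O(W)$, the function $h(z)\overline{h(w)}$ is holomorphic on $W\times W\subset X$. Approximating $h$ by polynomials gives
$$L\big(h(z)\overline{h(w)}\big)\ge0.\tag{4.3}$$

### Step 2. Peak functions

Define the diastasis
$$D(z,\zeta)=\varphi(z)+\varphi(\zeta)-\varphi(z,\bar\zeta)-\varphi(\zeta,\bar z).$$
It is a real polynomial on $\mathbb R^{2n}\times\mathbb R^{2n}$. By Taylor's formula,
$$D(z,z+t)=H\varphi(z)[t]+O(|t|^3).\tag{4.4}$$
So there are $r,\kappa>0$ such that $E_r=\{\zeta\in\mathbb C^n:\operatorname{dist}(\zeta,E)\le r\}$ lies in $W$ and
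$$D(z,\zeta)\ge\kappa|z-\zeta|^2\qquad(z,\zeta\in\overline W,\ |z-\zeta|\le3r).\tag{4.5}$$
Put $\delta=\kappa r^2/4$. Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $B(0,2r)$ and supported in $B(0,3r)$.

For $\lambda\ge1$ and $\zeta\in E_r$, define
$$e_\zeta(z)=\exp\big(\lambda\varphi(z,\bar\zeta)-\tfrac\lambda2\varphi(\zeta)\big),\qquad s_\zeta(z)=\chi(z-\zeta)\,e_\zeta(z).$$
The function $e_\zeta$ is entire, and
$$|e_\zeta(z)|^2e^{-\lambda\varphi(z)}=e^{-\lambda D(z,\zeta)}.\tag{4.6}$$

Let $h_\zeta$ be the orthogonal projection of $s_\zeta$ onto the holomorphic functions in $L^2(W,e^{-\lambda\varphi})$. For fixed $\lambda$, the map $\zeta\mapsto h_\zeta\in\mathcal O(W)$ is continuous. The form $\bar\partial s_\zeta$ is supported where $2r\le|z-\zeta|\le3r$. Hence (T5), (4.5) and (4.6) give
$$\int_W|h_\zeta-s_\zeta|^2e^{-\lambda\varphi}\le Ce^{-16\delta\lambda}.\tag{4.7}$$
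Here and below, constants $C$ are independent of $\lambda$ and $\zeta$.

Let $g$ be as in (4.1), and put $\gamma=\pi^{-n}g\,\det H\varphi$. This polynomial is nonnegative on $E_r$. Define $F_\lambda\in\mathcal O(W\times W)$ by
$$F_\lambda(z,w)=\lambda^ne^{-\lambda\varphi(z,\bar w)}\int_{E_r}h_\zeta(z)\overline{h_\zeta(w)}\,\gamma(\zeta)\,d\zeta,$$
where $d\zeta$ is Lebesgue measure. By (4.2), (4.3) and the continuity of $L$,
$$L(F_\lambda)\ge0 .$$

**Claim.** *Each $a\in E$ has a neighbourhood in $X$ on which $F_\lambda\to g$ uniformly as $\lambda\to\infty$.*

Given the Claim, $F_\lambda\to g$ in $\mathcal O(U)$ for an open neighbourhood $U$ of $E$, and (4.1) follows. Steps 3 and 4 prove the Claim.

### Step 3. Removing the corrections

Fix $a\in E$. Since $\varphi(a)=0$, there is $\eta\in(0,r/4)$ with
$$|\varphi(z,\bar w)|\le\delta/4\qquad\text{for }z,w\in B(a,2\eta).$$
For $v$ holomorphic on $B(a,2\eta)$, the mean value inequality gives
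$$\sup_{B(a,\eta)}|v|^2\le Ce^{\delta\lambda/4}\int_{B(a,2\eta)}|v|^2e^{-\lambda\varphi}.\tag{4.8}$$
Let $z,w\in B(a,\eta)$ and $\zeta\in E_r$.

*Case $|\zeta-a|>r$.* Every point of $B(a,2\eta)$ is at distance at least $r/2$ from $\zeta$. So $|s_\zeta|^2e^{-\lambda\varphi}\le e^{-\delta\lambda}$ on that ball. By (4.7) and (4.8),
$$|h_\zeta(z)\overline{h_\zeta(w)}|\le Ce^{-3\delta\lambda/4}.$$

*Case $|\zeta-a|\le r$.* On $B(a,2\eta)$ we have $s_\zeta=e_\zeta$ and $|e_\zeta|^2\le e^{\delta\lambda/4}$. By (4.7) and (4.8), $|h_\zeta-e_\zeta|^2\le Ce^{\delta\lambda/4-16\delta\lambda}$ on $B(a,\eta)$. Hence
$$|h_\zeta(z)\overline{h_\zeta(w)}-e_\zeta(z)\overline{e_\zeta(w)}|\le Ce^{-3\delta\lambda/4}.$$

Extend $D$ to a holomorphic polynomial on $X\times X$. If $x\in X$ is the point $(z,w)$, then
$$e^{-\lambda\varphi(z,\bar w)}e_\zeta(z)\overline{e_\zeta(w)}=e^{-\lambda D(x,\zeta)}.$$
Also $|e^{-\lambda\varphi(z,\bar w)}|\le e^{\delta\lambda/4}$. The two cases therefore give, uniformly for $x$ near $a$ in $X$,
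$$F_\lambda(x)=\lambda^n\int_{t\in\mathbb R^{2n},\,|t|\le r}e^{-\lambda D(x,a+t)}\gamma(a+t)\,dt+O(\lambda^ne^{-\delta\lambda/2}).\tag{4.9}$$

### Step 4. The Gaussian limit

Fix $x\in\mathbb C^{2n}$ near $a$. Put $v=x-a$ and $\Phi(y)=e^{-\lambda D(x,y)}\gamma(y)$, an entire function of $y\in\mathbb C^{2n}$. For $0\le\tau\le1$, the divergence theorem gives
$$\frac d{d\tau}\int_{|t|\le r}\Phi(a+\tau v+t)\,dt=\int_{|t|=r}\frac{\sum_jv_jt_j}{r}\,\Phi(a+\tau v+t)\,dS(t).$$
On $|t|=r$ we have $D(a,a+t)\ge4\delta$. By continuity, $\operatorname{Re}D(x,a+\tau v+t)\ge2\delta$ there, provided $x$ is close enough to $a$. Integrating in $\tau$ and using (4.9), we get
$$F_\lambda(x)=\lambda^n\int_{|t|\le r}e^{-\lambda D(x,x+t)}\gamma(x+t)\,dt+O(\lambda^ne^{-\delta\lambda/2}).\tag{4.10}$$

By (4.4), the polynomial $D(x,x+t)$ has no terms of degree less than $2$ in $t$. Let $D_2(x;t)$ be its part of degree $2$ in $t$. For real $t$ with $|t|\le r$,
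$$|D(x,x+t)-D(a,a+t)|\le C|x-a||t|^2 .$$
Hence $\operatorname{Re}D(x,x+t)\ge\kappa|t|^2/2$ for $x$ in a small ball around $a$ in $X$.

Substitute $t=y/\sqrt\lambda$ in (4.10). The new integrand is bounded by $Ce^{-\kappa|y|^2/2}$. For fixed $y$, it converges to $e^{-D_2(x;y)}\gamma(x)$ uniformly in $x$. By dominated convergence, uniformly on the ball,
$$F_\lambda(x)\to\gamma(x)\int_{\mathbb R^{2n}}e^{-D_2(x;y)}\,dy .$$

The limit is holomorphic. For real $x$ we have $D_2(x;y)=H\varphi(x)[y]$, so the integral equals $\pi^n/\det H\varphi(x)$ and the limit equals $g(x)$. By the identity theorem, the limit equals $g$ on the whole ball. This proves the Claim and Theorem A. ∎

## 5. The condition at infinity

Write $\mathcal S=\Sigma_h+I_{\mathbb R}$. This cone is closed under multiplication. For real polynomials, write $f\preceq g$ if $g-f\in\mathcal S$. An element $u\in\mathcal S$ is an *order unit* if every real $f$ satisfies $f\preceq ku$ for some $k>0$.

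**Lemma 5.1.** *Suppose that (∞) holds with the map $G$. Then there is a real polynomial $g(w,\bar w)$ on $\mathbb C^{N+1}$, bihomogeneous of some bidegree $(d,d)$ with $d\geq1$, such that:*

- *$g\ge0$ everywhere;*
- *$g(w)>0$ whenever $w\ne0$ and $w_0=0$;*
- *the pullback of $g$ under $w=(1,G(z))$ lies in $I$.*

*Proof.* Give the second factor of $\mathbb P^N\times\mathbb P^N$ the conjugate complex structure. By Chevalley's theorem, $(\iota\times\iota)(Z)$ is constructible, so its closure is Zariski closed. Let $g_1,\dots,g_k$ be bihomogeneous equations for this closure.

Put $g=\sum_i|w|^{2m_i}|g_i(w,\bar w)|^2$, with the $m_i$ chosen so that all terms have the same positive bidegree. The first property is clear, and the second is (∞). The polarized pullback of $g$ vanishes on $Z$. By Hilbert's Nullstellensatz, some power of the pullback lies in $I$. Replace $g$ by that power. ∎

**Lemma 5.2.** *If (∞) holds, then $\mathcal S$ has an order unit $u\in1+\Sigma_h$.*

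*Proof.* Take $g$ from Lemma 5.1. For small $\varepsilon>0$, the form
$$g+|w_0|^2|w|^{2d-2}-\varepsilon|w|^{2d}$$
is positive for $w\ne0$. Apply (T6) and substitute $w=(1,G(z))$. With $\sigma=1+|G|^2$ and $u=\sigma^{m+d-1}\in1+\Sigma_h$, we get $(1-\varepsilon\sigma)u\in\mathcal S$.

Since $\sigma-|z_j|^2\in\Sigma_h$, it follows that $|z_j|^2u\preceq\varepsilon^{-1}u$. By induction,
$$|z^\alpha|^2\preceq|z^\alpha|^2u\preceq\varepsilon^{-|\alpha|}u .$$
Every real polynomial is a sum of terms $2\operatorname{Re}(cz^\alpha\bar z^\beta)$. Each such term satisfies $2\operatorname{Re}(cz^\alpha\bar z^\beta)\preceq|c|^2|z^\alpha|^2+|z^\beta|^2$. Hence $u$ is an order unit. ∎

**Proof of Theorem B.** Since (∞) makes $V$ compact, Theorem A gives $2\Leftrightarrow3$.

$1\Rightarrow2$. By (1.1), $I$ has (S) and (A). By (A), there is a polynomial map $G=(z,p_1,\dots,p_k)$ with $c-|G|^2\in I$. Thus $\langle G(a),G(b)\rangle=c$ on $Z$. The closure of $(\iota\times\iota)(Z)$ therefore lies in
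$$\Big\{([w],[w']):\sum_{j\ge1}w_j\overline{w_j'}=c\,w_0\overline{w_0'}\Big\}.$$
This set has no diagonal point with $w_0=0$.

$2\Rightarrow1$. Let $f$ be real and positive on $V$, and suppose $f\notin\mathcal S$. The order unit $u$ of Lemma 5.2 is an algebraic interior point of $\mathcal S$. By Hahn–Banach separation, there is a nonzero linear functional $L$ on the real polynomials with $L\ge0$ on $\mathcal S$ and $L(f)\le0$. Extend it complex-linearly. It annihilates $I$.

Let $v$ be $u$ or $u+1$. In either case $v\in\Sigma_h$ is an order unit. So there is $c$ with $|z_j|^2v\preceq cv$ for all $j$. Multiplying by $|p|^2$ shows that the functional $h\mapsto L(vh)$ is admissible. By Lemma 3.1, it is given by a positive measure $\mu_v$ on $V$.

Hence $L$ is integration against the signed measure $\nu=\mu_{u+1}-\mu_u$. The measures $u\nu$ and $\mu_u$ on the compact set $V$ have the same moments, so they are equal. Since $u\ge1$, the measure $\nu$ is positive. It is nonzero because $L\neq0$. Therefore $L(f)>0$, a contradiction. ∎

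**Proof of Proposition 1.1.** Diagonalize the hermitian coefficient matrix of a real $f\ne0$. This gives $f=\sum_i\lambda_i|e_i|^2$, where the $\lambda_i$ are nonzero reals and the $e_i\in\mathbb C[z]$ have orthonormal coefficient vectors. Writing $e=(e_i)$, we obtain
$$N_f^2=\sum_i\lambda_i^2|e_i|^2\asymp|e|^2,\qquad|f|\le CN_f^2.\tag{5.1}$$

*Assume (1.2).* Apply this decomposition to $f=\rho$. The semialgebraic function $R\mapsto\min_{|z|=R}|e(z)|$ is eventually positive. So there is $k$ with $|e(z)|\ge|z|^{-k}$ for large $|z|$.

Let $G$ consist of the $z_j$ and of all $z^\alpha e_i$ with $|\alpha|\le k+1$. Denote the coordinates corresponding to the latter by $w_{\alpha,i}$. Consider the hermitian form
$$\mathsf h(w,w')=\sum_{\alpha,i}\lambda_iw_{\alpha,i}\overline{w'_{\alpha,i}}.$$
For $w=(1,G(a))$ and $w'=(1,G(b))$, it equals $\rho(a,\bar b)\sum_\alpha a^\alpha\bar b^\alpha$. So it vanishes on the closure of $(\iota\times\iota)(Z)$. For large $|a|$,
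$$|\mathsf h(w,w)|\ge c_1|e(a)|^2\sum_\alpha|a^\alpha|^2\ge c_2|w|^2 .$$
Thus $\mathsf h(\xi,\xi)\ne0$ at every limit point $\xi$ of $\iota(\mathbb C^n)$ at infinity. This proves (∞).

*Assume (∞).* Let $f=\rho h$ be the pullback of $g$ from Lemma 5.1. For large $|z|$ we have $f\ge c_1|(1,G)|^{2d}$, while $N_f\le C|(1,G)|^d$. So $|f|>c_2N_f^2$ for large $|z|$.

The quantity $N_f(z)$ is the coefficient norm of the polynomial $f(z,\cdot)$. On polynomials of bounded degree, compactness gives $\|PQ\|\ge c_3\|P\|\|Q\|$. Therefore $N_f\ge c_3N_\rho N_h$. Using (5.1) for $h$, we get for large $|z|$
$$C|\rho|N_h^2\ge|f|>c_2c_3^2N_\rho^2N_h^2 .$$
The strict inequality forces $N_h\neq0$, and (1.2) follows. ∎

## 6. Hypersurfaces

Let $\rho$, $\Omega$ and $M$ be as in Theorem C. For $b\in\mathbb C^n$, let $Q_b=\{z:\rho(z,\bar b)=0\}$ be the Segre variety. Then $a\in Q_b$ if and only if $b\in Q_a$.

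**Lemma 6.1.** *If (Seg) holds, then $\rho(a,\bar b)\neq0$ for all $a,b\in\overline\Omega$, except when $a=b\in M$.*

*Proof.* Since $n\ge2$, no $Q_b$ has isolated points. Let $b\in M$. The analytic set $Q_b\cap\Omega$ can accumulate on $M$ only at $b$. The maximum principle, applied to the functions $z_j-b_j$, shows that it is empty.

By symmetry, $Q_a\cap M=\emptyset$ for $a\in\Omega$. Then $Q_a\cap\Omega$ is a compact analytic set without isolated points, so it is empty too. ∎

**Lemma 6.2.** *There is a neighbourhood $O$ of $\overline\Omega$ such that $Q_a\cap\Omega\ne\emptyset$ for all $a\in O\setminus\overline\Omega$.*

*Proof.* Write $a=a_0+s\nu$, where $a_0\in M$, $\nu$ is the outer unit normal at $a_0$, and $s>0$ is small. With $\beta=|\nabla\rho(a_0)|/2>0$,
$$\rho\big(a_0+s\nu,\overline{a_0+t\nu}\big)=\beta(s+\bar t)+O(s^2+|t|^2).$$
The implicit function theorem gives a zero $t=-s+O(s^2)$, uniformly in $a_0\in M$. The point $b=a_0+t\nu$ lies in $Q_a$, and $\rho(b)=-2\beta s+O(s^2)<0$. ∎

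**Lemma 6.3.** *$M$ is strictly pseudoconvex if and only if some real polynomial multiple of $\rho$ has positive definite complex Hessian on $\overline\Omega$.*

*Proof.* A bounded strictly pseudoconvex set has a smooth defining function $g_0\rho$ that is strictly plurisubharmonic near $\overline\Omega$. Approximate $g_0$ by a real polynomial in $C^2(\overline\Omega)$.

Conversely, suppose $H(g\rho)>0$ on $\overline\Omega$. By the maximum principle, $g\rho<0$ in $\Omega$, so $g\ge0$ on $M$. On complex tangent vectors to $M$ we have $H(g\rho)=g\,H\rho$. So the Levi form is positive definite. ∎

**Proof of Theorem C(a).** The maximum principle gives $\widehat M\supset\overline\Omega$. If the three stated conditions hold, then $\widehat M=\overline\Omega$. Lemma 6.1 gives (H1), and Lemma 6.3 gives (H2).

Conversely, assume (H1) and (H2) for $K=M$. Then (Seg) holds, and $M$ is strictly pseudoconvex by Lemma 6.3. By (H1) and Lemma 6.2, $\widehat M\cap O=\overline\Omega$. So $\widehat M\setminus\overline\Omega$ is compact.

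Apply Oka–Weil to the function equal to $0$ near $\overline\Omega$ and to $1$ near $\widehat M\setminus\overline\Omega$. We get a polynomial of modulus less than $1/2$ on $M$ and greater than $1/2$ on $\widehat M\setminus\overline\Omega$. By the definition of the hull, this set is empty.

Both assertions now follow from Theorems A and B and Proposition 1.1. ∎

**Proof of Theorem C(b).** *Necessity.* Let $F$ be a rational embedding. Write $F=P/q$, where $P$ is a polynomial map and $q$ is a polynomial with no zero on $M$. The polynomial $|P|^2-|q|^2$ vanishes on $M$. Since $\rho$ is irreducible and changes sign, it divides this polynomial [BCR, Thm. 4.5.1].

If $a,b\in M$ and $\rho(a,\bar b)=0$, it follows that $\langle F(a),F(b)\rangle=1$. Both are unit vectors, so $F(a)=F(b)$ and $a=b$. This is (Seg).

Near $M$ we can write $|F|^2-1=g\rho$ with $g$ smooth, and this function is strictly plurisubharmonic. So the Levi form of $M$ is definite everywhere. It is positive at a point of $M$ farthest from the origin. By connectedness, it is positive everywhere.

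*Sufficiency.* Since $M$ is connected, so is $\Omega$, by the Jordan–Brouwer theorem. Fix $b_0\in\Omega$ and put $q(z)=\rho(z,\bar b_0)$. By Lemma 6.1, $q$ has no zero on $\overline\Omega$.

In the variables $(z,t)\in\mathbb C^{n+1}$, let $I'$ be the ideal generated by $\rho$, by $tq-1$, and by the conjugate of $tq-1$. Let $Z'$ and $V'$ be the associated sets. Then $V'$ is the graph of $1/q$ over $M$. Its hull $\widehat{V'}$ lies in $\{tq=1\}$. So $\widehat{V'}$ is the graph of $1/q$ over a compact set $K'\supset\overline\Omega$.

We claim that $K'=\overline\Omega$, and prove this by Oka's continuity argument. The set
$$\Omega_0=\{b\in\Omega:Q_b\cap K'=\emptyset\}$$
is open and contains $b_0$. For $b\in\Omega_0$, the function $1/\rho(\cdot,\bar b)$ is holomorphic near $\widehat{V'}$. Oka–Weil then gives
$$\min_{K'}|\rho(\cdot,\bar b)|=\min_M|\rho(\cdot,\bar b)| .$$
Both sides are continuous in $b$, and the right side is positive on all of $\Omega$. So $\Omega_0$ is closed in $\Omega$, and hence $\Omega_0=\Omega$.

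By symmetry, $Q_a\cap\Omega=\emptyset$ for all $a\in K'$. Lemma 6.2 gives $K'\cap O=\overline\Omega$. The Oka–Weil argument of part (a), applied to $\widehat{V'}$, now gives $K'=\overline\Omega$.

We check the three conditions of Theorem B for $I'$.

- **(H1)** follows from Lemma 6.1.
- **(H2).** Take the multiple $\varphi$ of $\rho$ from Lemma 6.3. The Hessian of $\varphi+|tq-1|^2\in I'$ is $H\varphi+|d(tq)|^2$. On $\widehat{V'}$, the first term is positive semidefinite with kernel the $t$-direction. The second term is positive in that direction, because $q\neq0$.
- **(∞).** Take $G$ for $(\rho)$ from Proposition 1.1. Define $G'$ by $(1,G')=(1,G)\otimes(1,t)$, ordered so that $G'$ begins with $z,t$. Suppose that the images of pairs $((a_k,t_k),(b_k,s_k))\in Z'$ converge to $(\xi,\xi)$. The Segre map $\mathbb P^N\times\mathbb P^1\to\mathbb P^{2N+1}$ is an embedding, so $\iota(a_k)$ and $\iota(b_k)$ have a common limit. By the choice of $G$, this limit is not at infinity. Hence $a_k$ and $b_k$ converge to a point $a\in M$, and $t_k\to1/q(a)$. So $\xi$ is not at infinity.

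By Theorem B, $I'$ has (Q). So for large $c$ there are polynomials $p_i(z,t)$ with
$$c-|z|^2-|t|^2-\sum_i|p_i|^2\in I'.$$
The map
$$F(z)=c^{-1/2}\big(z,\ 1/q(z),\ (p_i(z,1/q(z)))_i\big)$$
is the required embedding. ∎

## 7. Consequences and examples

The first corollary shows that any gap between (S) and (Sf) comes from the polynomial hull.

**Corollary 7.1.** *Suppose $\widehat K\subset V$ for every compact $K\subset V$. Then (S) is equivalent to (Sf). If $I$ has finite codimension in $\mathcal A$, then (A), (Q), (S) and (Sf) are all equivalent.*

*Proof.* Assume (Sf), hence (G). The first part of (G) gives (H1).

Let $a\in V$, and suppose that no $f\in I_{\mathbb R}$ has $Hf(a)>0$. By separation, some positive semidefinite $U\ne0$ has $\operatorname{tr}(U\,Hf(a))=0$ for all $f\in I$. Applying this to $(\bar z_l-\bar a_l)f$ and $(z_l-a_l)f$ gives $U\nabla_zf(a)=\bar U\nabla_{\bar z}f(a)=0$. This contradicts (G).

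So there are finitely many $f_i\in I_{\mathbb R}$ and smooth functions $\chi_i\geq0$, with $\sum\chi_i=1$ on $\widehat K$ and $Hf_i>0$ on $\operatorname{supp}\chi_i$. On $\widehat K\subset V$, the Hessian of $\sum\chi_if_i+C\sum f_i^2$ is
$$\sum\chi_i\,Hf_i[v]+2\operatorname{Re}\sum\partial\chi_i(v)\,\overline{\partial f_i(v)}+2C\sum|\partial f_i(v)|^2 .$$
This is positive definite for large $C$. Approximating the $\chi_i$ by polynomials in $C^2$ gives (H2). Now Theorem A gives (S).

If $I$ has finite codimension, then $Z$ is finite and (∞) holds. The last assertion follows from Theorem B. ∎

**Corollary 7.2.** *For $n=1$, an ideal has (Q) if and only if it is the ideal of a real line or satisfies condition 3 of Theorem B.*

*Proof.* Lines have (Q) [PS3, 3.4]. By Theorem B, it remains to treat an ideal with (Q) and noncompact $V$.

We have $I\ne0$, because $1+(\operatorname{Re}z)^2\notin\Sigma_h$. Choose $a\notin V$. For small $\varepsilon>0$, (Q) gives $\sigma\in\Sigma_h$ with
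$$f=\sigma+\varepsilon-|z-a|^2\in I,$$
and $f(a)>0$. If $\deg\sigma>2$, then $f\to+\infty$ at infinity, and $V$ would be compact. So $f$ is a multiple of $|z|^2$ plus a real affine function.

Since $V$ is unbounded, $f$ must be affine and nonconstant. Then $V$ is an infinite subset of the line $\{f=0\}$, which forces $I=(f)$. ∎

**Example 7.3 (independence of the conditions).** Let $n=1$ and $K=V$.

1. A noncircular ellipse has (S) [PS2, PS3], hence (H1) and (H2). It fails (1.2).
2. The ideal $(|z|^2-1)\cdot(z-1,\bar z-1)$ has the same $Z$ as the circle, so it has (H1) and (∞). It fails (S) [PS3, Prop. 5.8], so it fails (H2).
3. Let $\rho=|z|^4-|z|^2-2=(|z|^2-2)(|z|^2+1)$. Then (1.2) holds. So does (H2), since $1/(1+|z|^2)$ can be approximated by polynomials in $C^2$ on the disc $\widehat V$. But $(1,-1)\in Z$, so (H1) fails.

Item 3 contradicts §5.2 of the arXiv version of [PS3], which asserts (S) for a family containing this $\rho$. The argument there infers invertibility of an operator from its being bounded below. The failure of (S) can also be checked directly. Put $m_k=2^{k+1}+(-1)^k$, and let $T$ be the weighted shift with squared weights $m_{k+1}/m_k$. Since $m_{k+2}=m_{k+1}+2m_k$, we have $\psi_T(\rho)=0$. The squared weights begin $1,3,5/3$, so $T$ is not even hyponormal. We have not used that subsection of [PS3].

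**Example 7.4 (a sharp threshold).** For $0\le s<2$, let
$$\rho_s=|z_1|^2+|z_2|^2+|z_1|^4+|z_2|^4-s|z_1z_2|^2-1 .$$
*The ideal $(\rho_s)$ has the Quillen property if and only if $s<(1+\sqrt5)/2$.*

The top-degree part is positive away from $0$. So (1.2) holds, $\Omega$ is bounded, and the radial derivative of $\rho_s$ is positive on $M$. Put $x_0=(\sqrt5-1)/2$. We have
$$H\rho_s(z)[v]=|v|^2+4|z_1v_1|^2+4|z_2v_2|^2-s|z_1v_2+z_2v_1|^2 .$$
At $(\sqrt{x_0},0)\in M$, the Levi form in the complex tangent direction $(0,1)$ equals $1-sx_0$. So $sx_0<1$ is necessary.

Now assume $sx_0<1$. The function $x+y+x^2+y^2-sxy$ is convex. It equals $1$ at $(x_0,0)$, and both of its partial derivatives are positive there. By this and symmetry, $\overline\Omega$ lies in the polydisc $\Pi=\{|z_1|^2\le x_0,\ |z_2|^2\le x_0\}$.

On $\Pi$ we have $H\rho_s[v]\ge(1-sx_0)|v|^2$. So $M$ is strictly pseudoconvex. Also $\overline\Omega=\Pi\cap\{\rho_s\le0\}$ is polynomially convex, because holomorphic and plurisubharmonic hulls agree in a slightly larger open polydisc [Hö, Thm. 4.3.4]. Finally, for distinct $a,b\in M$, direct expansion gives
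$$-2\operatorname{Re}\rho_s(a,\bar b)=H\rho_s\Big(\frac{a+b}2\Big)[a-b]>0 .$$
So (Seg) holds, and Theorem C(a) gives (Q).
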